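\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\capacity}{\operatorname{Cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stochastic completeness]{Level sets and stochastic completeness of
weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the capacity-to-infinity criterion of Gu, Hao,
Huang, and Sun for stochastic completeness of weighted graphs, and with it of
the Grigor'yan type volume criterion.  The proof applies Green's formula
twice to a bounded solution of $\Delta u=u$ and then sums a telescoping
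series.  It needs no flows, resolvent estimates, equilibrium potentials, or
exhaustion, and it uses the intrinsic metric only along edges leading away
from the base point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The continuous-time random walk on a weighted graph can leave every finite
set within a finite time.  The graph is called stochastically complete if
this has probability zero, that is, if the lifetime $\zeta$ of the minimal
walk satisfies
\begin{equation*}
	\Pp_x(\zeta=\infty)=1\qquad\text{for all vertices }x.
\end{equation*}

The model for geometric tests of this property is a theorem of Grigor'yan
\cite{Grigoryan1986,Grigoryan1999}: Brownian motion on a complete Riemannian
manifold has infinite lifetime whenever
\begin{equation}\label{eq:grigoryan}
	\int^\infty\frac{r\,\dd r}{\log\operatorname{vol}B(o,r)}=\infty.
\end{equation}

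For graphs, the foundations were laid by Weber \cite{Weber2010},
Wojciechowski \cite{Wojciechowski2009}, and Keller and Lenz
\cite{KellerLenz2012}.  The test \eqref{eq:grigoryan} fails for the
combinatorial distance, but Folz \cite{Folz2014} established it for intrinsic
metrics by comparison with a metric graph.  Analytic proofs are due to Huang
\cite{Huang2014} and, in greater generality, to Huang, Keller, and Schmidt
\cite{HuangKellerSchmidt2020}.  The monograph \cite{KLW2021} gives a full
account.

Gu, Hao, Huang, and Sun \cite{GHHS2026} recently discovered that the volume
of a ball can be replaced by its capacity to infinity.  Their proof uses flow
decomposition.  Ding, Huang, Liu, and Zhou \cite{DHLZ2026} then found a
shorter, analytic proof, which extends the criterion to regular Dirichlet
forms.  The purpose of this paper is to give a simpler proof of the theorem
of \cite{GHHS2026}, based on the level sets of one bounded function.

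To state the results, fix a weighted graph $(V,b,m)$ with symmetric edge
weights $b\ge0$ vanishing on the diagonal and with vertex measure $m>0$.
Vertices are adjacent, $x\sim y$, if $b(x,y)>0$.  The graph is assumed
infinite, connected, and locally finite.  Its Laplacian and energy are
\begin{align*}
	\Delta f(x)&=\frac1{m(x)}\sum_{y}b(x,y)(f(y)-f(x)),\\
	\cE(f)&=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2.
\end{align*}
Positive symmetric edge lengths $\rho(x,y)$ are $m$-adapted if
\begin{equation}\label{eq:adapted}
	\sum_{y\sim x}b(x,y)\rho(x,y)^2\le m(x),\qquad x\in V.
\end{equation}
The path metric $d_\rho$ that they generate is then called intrinsic.  Given
a base point $o\in V$, put
\begin{equation*}
	|x|:=d_\rho(o,x),\qquad B_r:=\{x\in V:|x|\le r\}.
\end{equation*}
By the discrete Hopf--Rinow theorem \cite[Theorem~11.16]{KLW2021}, $d_\rho$
is complete exactly when all these balls are finite.  The capacity to
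infinity of a finite set $K$ is
\begin{equation*}
	\capacity_V(K):=\inf\{\cE(\varphi):
	\varphi\text{ has finite support},\ \varphi\ge1\text{ on }K\}.
\end{equation*}
For finite $D\supset K$, the relative capacity $\capacity_D(K)$ is the
infimum of $\cE(\varphi)$ over functions equal to $1$ on $K$ and to $0$
outside $D$.

The main theorem is \cite[Theorem~1.1]{GHHS2026}.

\begin{theorem}\label{thm:main}
Suppose that $\rho$ is $m$-adapted and $d_\rho$ is complete.  Then $(V,b,m)$
is stochastically complete provided that, for some base point $o$,
\begin{equation}\label{eq:main}
	\int_1^\infty
	\frac{r\,\dd r}{\log\bigl(e+\capacity_V(B_r)/m(o)\bigr)}=\infty.
\end{equation}
\end{theorem}

The other two criteria of \cite{GHHS2026} follow as well.  The second of them
is Folz's volume test.

\begin{corollary}\label{cor:relative-volume}
Theorem~\ref{thm:main} remains true if $\capacity_V(B_r)$ in \eqref{eq:main}
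is replaced by $\capacity_{B_{2r}}(B_r)$, or by $m(B_r)$.
\end{corollary}

The proof runs as follows.  An incomplete graph carries a bounded solution
$u\ge0$ of $\Delta u=u$ with $u(o)=1$.  Inside $\Omega=\{u\ge1\}$, consider
the sets where $u(x)-a|x|\ge t$.  Green's formula shows that lowering the
level $t$ by $a^2$ multiplies their mass by at least four.  If
$\Omega\cap B_r$ is too small to hold the mass produced in this way, some of
it lies outside $B_r$, where halving the slope $a$ raises $u(x)-a|x|$ by at
least $ar/2$.  Since $u$ is bounded, such gains have a finite sum over all
dyadic slopes, and this sum controls the integral.  A second use of Green's
formula bounds $m(\Omega\cap B_r)$ by a multiple of $\capacity_V(B_r)$.

Both earlier proofs study a resolvent.  In \cite{GHHS2026}, its gradient on a
finite domain is decomposed into paths; estimates along each path are
combined with Thomson's principle and Jensen's inequality, and the domain is
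then enlarged.  In \cite{DHLZ2026}, the energy pairing of a truncated
resolvent with a cutoff is bounded from below by means of equilibrium
potentials, and from above by means of a logarithmic test function and a
weighted Cauchy--Schwarz inequality.  A further inequality averages the
result over radial cutoffs.  None of these steps is needed here: the
estimates for $u$ involve only finite sums and the nonnegativity of a square.
We do not treat the general Dirichlet forms of \cite{DHLZ2026}.

Several ingredients are borrowed.  Subtracting a small multiple of a distance
function is the device behind the Omori--Yau maximum principle.  Pigola,
Rigoli, and Setti \cite{PRS2005} related the weak form of that principle to
stochastic completeness and volume growth, and Huang \cite{Huang2011} used it
on graphs, in particular to pass to subgraphs as we do with $\Omega$.  The
estimation of level sets by truncated test functions goes back to De Giorgi
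and Stampacchia \cite{Stampacchia1965}, and Lemma~\ref{lem:capacity} is a
standard Caccioppoli inequality.  The summation over scales is analogous to
the summation of time steps in \cite{Grigoryan1986}, with the values of $u$
in the role of time.  What appears to be new is the comparison of level sets
with different slopes in Section~\ref{sec:level-sets}, together with the
observation that the Caccioppoli inequality reduces the capacity criterion to
a volume estimate on $\Omega$.

Section~\ref{sec:preliminaries} records Green's formula and constructs $u$.
Section~\ref{sec:level-sets} contains the volume estimate, and
Section~\ref{sec:capacity} deduces the criteria.
Section~\ref{sec:half-line}, which is not needed for the proofs, gives a
half-line to which the argument applies although no intrinsic path metric on
it is complete.

\section{Preliminaries}\label{sec:preliminaries}

Everything in this section is standard.  Until the end of
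Section~\ref{sec:capacity}, $\rho$ is $m$-adapted, $d_\rho$ is complete, and
$o$ is fixed.

\subsection{Green's formula and the distance function}

If $\varphi$ has finite support and $f$ is arbitrary, the symmetry of $b$
gives Green's formula
\begin{equation}\label{eq:green}
	\sum_xm(x)\varphi(x)\Delta f(x)
	=\frac12\sum_{x,y}b(x,y)(\varphi(x)-\varphi(y))(f(y)-f(x)).
\end{equation}
Write $z_+:=\max\{z,0\}$.  Since $|y|-|x|\le\rho(x,y)$ for $x\sim y$,
condition \eqref{eq:adapted} implies
\begin{equation}\label{eq:outward}
	\sum_yb(x,y)\bigl(|y|-|x|\bigr)_+^2\le m(x),\qquad x\in V.
\end{equation}

\subsection{The Laplace transform of the lifetime}

Let $d(x):=\sum_yb(x,y)$.  The minimal walk waits at $x$ for an exponential
time of rate $d(x)/m(x)$ and then, independently, jumps to $y$ with
probability $b(x,y)/d(x)$.  The lifetime $\zeta$ is the sum of all waiting
times.  The next lemma is classical; compare
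\cite[Section~2.7]{Norris1997}.

\begin{lemma}\label{lem:solution}
If $(V,b,m)$ is stochastically incomplete, then there are a constant $M\ge1$
and a function $u$ on $V$ with
\begin{equation}\label{eq:u}
	\Delta u=u,\qquad 0\le u\le M,\qquad u(o)=1.
\end{equation}
\end{lemma}

\begin{proof}
The function $v(x):=\E_xe^{-\zeta}$ takes values in $[0,1]$ and is not
identically zero.  Conditioning on the first jump gives
\[
	v(x)=\frac{d(x)}{d(x)+m(x)}\sum_y\frac{b(x,y)}{d(x)}\,v(y),
\]
which is the equation $\Delta v=v$.  It also shows that if $v$ vanishes at a
vertex, then it vanishes at all its neighbors.  Hence $v(o)>0$ by
connectedness.  Take $M:=1/v(o)$ and $u:=Mv$.
\end{proof}

\section{Level sets and the volume estimate}\label{sec:level-sets}

Let $u$ satisfy \eqref{eq:u}, and put $\Omega:=\{x\in V:u(x)\ge1\}$.  For
$a>0$ and $t\in\mathbb R$, define
\begin{equation*}
	A(a,t):=\{x\in\Omega:u(x)-a|x|\ge t\}.
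\end{equation*}
This set is finite, because $|x|\le(M-t)/a$ on it.  It grows when $a$ or $t$
decreases.

\subsection{Lowering the level}

\begin{lemma}\label{lem:growth}
For $a>0$, $t\in\mathbb R$, and $s\ge0$,
\begin{equation*}
	m\bigl(A(a,t-s)\bigr)\ge e^{s/a^2-1}\,m\bigl(A(a,t)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $w(x):=(u(x)-a|x|-t)_+$ on $\Omega$ and $w:=0$ elsewhere, so that $w$ is
supported in $A(a,t)$.  We claim that, whenever $w(x)>w(y)$,
\begin{equation}\label{eq:edge}
	(w(x)-w(y))(u(y)-u(x))\le\frac{a^2}4\bigl(|y|-|x|\bigr)_+^2.
\end{equation}
We may assume that $\delta:=u(y)-u(x)>0$.  As $w(x)>0$, the vertex $x$ lies
in $\Omega$, and hence so does $y$.  Therefore $w(x)-w(y)\le h-\delta$ with
$h:=a(|y|-|x|)_+$, and \eqref{eq:edge} follows from
$(h-\delta)\delta\le h^2/4$.

Since $\Delta u\ge1$ on $\Omega$, formulas \eqref{eq:green},
\eqref{eq:edge}, and \eqref{eq:outward} give
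\begin{align*}
	\sum_xm(x)w(x)
	&\le\sum_xm(x)w(x)\Delta u(x)\\
	&=\sum_{x,y:\,w(x)>w(y)}b(x,y)(w(x)-w(y))(u(y)-u(x))\\
	&\le\frac{a^2}4\,m\bigl(A(a,t)\bigr).
\end{align*}
But $w\ge a^2$ on $A(a,t+a^2)$.  Thus $m(A(a,t))\ge4\,m(A(a,t+a^2))$ for
every $t$.  Apply this $\lfloor s/a^2\rfloor$ times and use $4>e$.
\end{proof}

\subsection{Halving the slope}

For $r>0$, set
\begin{equation*}
	F(r):=\log\frac{2e\,m(\Omega\cap B_r)}{m(o)}.
\end{equation*}
Since $o\in\Omega\cap B_r$, we have $1<F(r)<\infty$.

\begin{lemma}\label{lem:volume}
The function $F$ satisfies
\begin{equation*}
	\int_0^\infty\frac{r\,\dd r}{F(r)}\le32(M-1).
\end{equation*}
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, put
\[
	a_k:=2^{-k},\qquad
	t_k:=\max\bigl\{t:m\bigl(A(a_k,t)\bigr)\ge m(o)\bigr\}.
\]
The maximum exists because $A(a_k,1)$ is finite and contains $o$.  Moreover,
$1\le t_k\le t_{k+1}\le M$.  We claim that
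\begin{equation}\label{eq:gain}
	\frac r{F(r)}>4a_k
	\qquad\Longrightarrow\qquad
	t_{k+1}-t_k\ge\frac{a_kr}4.
\end{equation}
Let $s:=a_kr/4$.  Outside $B_r$, replacing $a_k$ by $a_{k+1}$ increases
$u(x)-a_k|x|$ by at least $2s$.  Hence
\[
	A(a_k,t_k-s)\subset(\Omega\cap B_r)\cup A(a_{k+1},t_k+s).
\]
The hypothesis of \eqref{eq:gain} says that $s/a_k^2>F(r)$.  By
Lemma~\ref{lem:growth}, the set on the left therefore has mass at least
$e^{F(r)-1}m(o)=2m(\Omega\cap B_r)$.  It follows that
\[
	m\bigl(A(a_{k+1},t_k+s)\bigr)\ge m(\Omega\cap B_r)\ge m(o).
\]
Thus $t_{k+1}\ge t_k+s$, as claimed.

The sets $I_k:=\{r>0:4a_k<r/F(r)\le8a_k\}$ partition $(0,\infty)$.  By
\eqref{eq:gain}, every $r\in I_k$ is at most $4(t_{k+1}-t_k)/a_k$.
Consequently,
\[
	\int_0^\infty\frac{r\,\dd r}{F(r)}
	=\sum_{k\in\mathbb Z}\int_{I_k}\frac{r\,\dd r}{F(r)}
	\le32\sum_{k\in\mathbb Z}(t_{k+1}-t_k)
	\le32(M-1).\qedhere
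\]
\end{proof}

\section{Capacity and stochastic completeness}\label{sec:capacity}

It remains to bound $m(\Omega\cap B_r)$ by the quantities in the criteria.

\subsection{Capacity to infinity}

\begin{lemma}\label{lem:capacity}
If $u$ satisfies \eqref{eq:u}, then
$m(\Omega\cap K)\le M^2\capacity_V(K)$ for every finite set $K$.
\end{lemma}

\begin{proof}
Let $\varphi$ have finite support, with $\varphi\ge1$ on $K$.  Expanding both
sides verifies the identity
\begin{multline*}
	\bigl(\varphi(x)^2u(x)-\varphi(y)^2u(y)\bigr)(u(y)-u(x))\\
	=u(x)u(y)(\varphi(x)-\varphi(y))^2
	-\bigl(\varphi(x)u(x)-\varphi(y)u(y)\bigr)^2.
\end{multline*}
The right side is at most $M^2(\varphi(x)-\varphi(y))^2$.  Green's formula
with the test function $\varphi^2u$ thus yields
\[
	m(\Omega\cap K)\le\sum_xm(x)\varphi(x)^2u(x)\Delta u(x)
	\le M^2\cE(\varphi),
\]
where the first inequality uses $u\Delta u=u^2$.  Take the infimum over
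$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the graph is incomplete, and take $u$ and $M$ from
Lemma~\ref{lem:solution}.  By Lemma~\ref{lem:capacity},
\begin{equation}\label{eq:comparison}
	F(r)\le\log\frac{2eM^2\capacity_V(B_r)}{m(o)}
	\le C\log\Bigl(e+\frac{\capacity_V(B_r)}{m(o)}\Bigr),
\end{equation}
with $C:=1+\log(2eM^2)$.  By Lemma~\ref{lem:volume}, the integral in
\eqref{eq:main} is then at most $32C(M-1)$, a contradiction.
\end{proof}

\subsection{Relative capacity and volume}

\begin{proof}[Proof of Corollary~\ref{cor:relative-volume}]
The first assertion holds because
$\capacity_V(B_r)\le\capacity_{B_{2r}}(B_r)$.  For the second, repeat the
preceding proof, noting that $m(\Omega\cap B_r)\le m(B_r)$ gives
\eqref{eq:comparison} with $m(B_r)$ in place of $\capacity_V(B_r)$.
\end{proof}

\begin{remark}\label{rem:outward}
The metric entered the proofs only through the following facts: the function
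$x\mapsto|x|$ is nonnegative, vanishes at $o$, has finite sublevel sets, and
satisfies \eqref{eq:outward}.  Theorem~\ref{thm:main} and
Corollary~\ref{cor:relative-volume} therefore hold for any function with
these properties, with its sublevel sets as the balls $B_r$.  In contrast to
\eqref{eq:adapted}, the inequality \eqref{eq:outward} at $x$ places no
restriction on the neighbors $y$ with $|y|<|x|$.
\end{remark}

\section{A weighted half-line example}\label{sec:half-line}

The following example shows that Remark~\ref{rem:outward} is a proper
extension of Theorem~\ref{thm:main}.  Let $V=\mathbb N_0$ and $o=0$, join
consecutive integers only, and set
\begin{equation*}
	b(n,n+1):=(n+1)^2,\qquad
	m(n):=
	\begin{cases}
		1,&n\text{ even},\\
		2^{-n},&n\text{ odd}.
	\end{cases}
\end{equation*}
The edge $\{n,n+1\}$ has an endpoint of mass at most $2^{-n}$, so
\eqref{eq:adapted} forces $\rho(n,n+1)\le2^{-n/2}$.  Every intrinsic path
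metric thus has finite diameter and is not complete.

In place of the distance from $o$, take
\begin{equation*}
	\sigma(n):=\sum_{\substack{0\le j<n\\ j\text{ even}}}\frac1{j+1}
	\ge\frac12\log(n+1).
\end{equation*}
For this function, the left side of \eqref{eq:outward} equals $1$ at even
vertices and $0$ at odd ones, so \eqref{eq:outward} holds.  The set
$\{\sigma\le r\}$ has the form $\{0,\ldots,n\}$ with $n+1\le e^{2r}$, and its
indicator function has energy $(n+1)^2$.  Hence its capacity is at most
$e^{4r}$, and the integral in \eqref{eq:main} diverges.  By
Remark~\ref{rem:outward}, the half-line is stochastically complete.

\end{document}
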